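# Hydrodynamic Line Broadening in a Many-Body Localized System Coupled to a Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive non-perturbative bounds on the spectral lines of a localized spin chain coupled with strength $g$ to an interacting bath. We first prove, for any Hamiltonian at infinite temperature, that the two-point function of a perturbation bounds its effect to all orders. We apply this to a random-field Heisenberg chain attached to a long non-integrable Ising chain. Assuming only that two-point functions of the isolated bath are diffusive, we show that for almost every disorder realization every line acquires a width of order $g^{4/3}$, with non-Lorentzian wings. This is parametrically larger than the accepted width $g^2\log(1/g^2)$. The same exponent governs dephasing, up to a logarithm, in a localized chain of any length whose sites have separate baths. For baths with short memory, the golden rule is an upper bound up to logarithms.

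---

A disordered, interacting quantum system that is cut off from its surroundings need not thermalize [1]. In one dimension this many-body localization (MBL) is understood through quasi-local conserved spins, or $l$-bits [2]. Their existence has been proved under an assumption on level statistics, and for special disorder distributions without it [3]. No real sample is cut off completely, and a large environment is expected to delocalize the eigenstates however weakly it is attached. What remains of localization is a set of narrow lines in the spectra of local operators. How narrow are these lines?

Nandkishore, Gopalakrishnan and Huse [4] argued from the golden rule that they are Lorentzians, of width $g^2$ in a short chain and $g^2\log(1/g^2)$ in a long one. Johri, Nandkishore and Bhatt [5] tested this picture by exact diagonalization with a bath of $N_b\le10$ spins. They found that the eigenstates thermalize at $g\sim2^{-N_b/2}$, that the lines survive to much larger $g$, and that the median width is consistent with $g^2\log(1/g^2)$. Later treatments of narrow-band baths and of Lindblad dynamics retain the quadratic law at weak coupling [6]. None of these estimates is controlled for an interacting bath. The standard rigorous theory [7] requires a free bath, or control of all its multi-time correlations, together with rapid decay in time.

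We bound the lines from above and below using only two-point functions of the bath. The upper bound proves that the lines survive, uniformly in the size of the bath. The matching lower bound shows that in the model of Ref. [5], with a long diffusive bath, the exponent of the linewidth is $4/3$ rather than $2$. Both follow from a general inequality, which to our knowledge is new and which needs no Markov, Gaussian or random-matrix approximation.

*The model*: Following Ref. [5], we take open chains of $N\ge2$ system spins $\sigma$ and $N_b$ bath spins $S$, all Pauli matrices:

$$H_S=2J\sum_{i=1}^{N-1}\vec\sigma_i\cdot\vec\sigma_{i+1}+\sum_{i=1}^Nh_i\sigma_i^z, \tag{1}$$

$$H_B=\sum_je_j,\qquad e_j=2J_bS^z_jS^z_{j+1}+h_bS^z_j+g_bS^x_j. \tag{2}$$

Here $J,g_b\ne0$, the $h_i$ are independent and uniformly distributed, and the terms at the ends of the bath are arbitrary. The bath is labeled so that sites $1,\dots,N$ lie at its center. The full Hamiltonian is $H=H_S+H_B+gV$, with $g>0$ and

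$$V=\sum_{i=1}^{N-1}O_iS^x_i,\qquad O_i=\sigma_i^+\sigma_{i+1}^-+\text{h.c.} \tag{3}$$

We work at infinite temperature and write $\langle A\rangle=\mathrm{Tr}A/\mathrm{Tr}1$ and $\|A\|_p=\langle|A|^p\rangle^{1/p}$. The operator norm is $\|A\|$. We often use $|\langle A\rangle|\le\|A\|_1\le\|A\|_2$ and $\|AB\|_1\le\|A\|_2\|B\|_2$. The positive constants $c,C$ may change from line to line, but never depend on $g$, $N_b$, time or frequency. Until we discuss long chains, they may depend on $N$ and on the disorder realization.

We call the bath *diffusive* if, when isolated, it satisfies two bounds for $0<t\le N_b^2$, with $K$ independent of $N_b$:

$$|\langle S_i^x(t)S_i^x\rangle|\le Kt^{-1/2}, \tag{4}$$

$$\|Q_f(t)-Q_f\|_2^2\le Kt\sum_j(f_{j+1}-f_j)^2. \tag{5}$$

Here $i$ is any coupled site, and $Q_f=\sum_jf_je_j$ for any real profile $f$ vanishing near the ends. Equation (4) says that local fluctuations relax at least diffusively, and Eq. (5) that energy spreads at most diffusively. Energy diffusion in the non-integrable Ising chain is supported by numerics [8] but has not been proved, so we treat (4) and (5) as hypotheses.

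We begin with the general inequality, which needs no hypothesis. Let $H_0$ and $V$ be any Hermitian matrices, and define

$$\theta_tA=e^{iH_0t}Ae^{-iH_0t},\qquad U(t)=e^{i(H_0+gV)t}e^{-iH_0t},\qquad Y(t)=\int_0^t\theta_sV\,ds.$$

The number $\|Y(t)\|_2^2$ is the double integral of the unperturbed autocorrelation function of $V$. It gives the Loschmidt echo to second order in $g$ [9]. Set

$$\epsilon(t)=\frac g2\sum_{k\ge1}2^{k/2}\,\|Y(2^{-k}t)\|_2. \tag{6}$$

Then for all $g$ and all $t\ge0$,

$$\|U(t)-1\|_2\le\epsilon(t),\qquad \|U(t)-1-igY(t)\|_1\le\tfrac12\epsilon(t)^2. \tag{7}$$

To prove this, put $R=U-1-igY$ and $\rho=(2\|R\|_1)^{1/2}$. Since $U$ is unitary and $\langle Y\rangle$ is real,

$$\|U-1\|_2^2=2\,\mathrm{Re}\langle1-U\rangle=-2\,\mathrm{Re}\langle R\rangle\le\rho^2.$$

The identities $U(2t)=U(t)\,\theta_tU(t)$ and $Y(2t)=Y(t)+\theta_tY(t)$ give

$$R(2t)=R(t)+U(t)\,\theta_tR(t)+ig\,[U(t)-1]\,\theta_tY(t).$$

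Taking the 1-norm yields $\rho(2t)^2\le2\rho(t)^2+2g\rho(t)\|Y(t)\|_2$, and so

$$\rho(2t)\le\sqrt2\left[\rho(t)+\tfrac g2\|Y(t)\|_2\right].$$

We iterate toward short times. There $\rho(s)=O(s)$, so $2^{k/2}\rho(2^{-k}t)\to0$. Hence $\rho\le\epsilon$, which proves (7).

The doubling argument is borrowed from Young integration, and a sum like (6) appears in the Peligrad–Utev inequality for stationary sequences [10]. Here unitarity closes the recursion without any four-point function.

Expanding $UAU^\dagger$ in $U-1$, we also obtain, for $\|A\|\le1$,

$$\|UAU^\dagger-A\|_2\le2\epsilon,\qquad\|UAU^\dagger-A-ig[Y,A]\|_1\le2\epsilon^2. \tag{8}$$

For $H_0=H_S+H_B$, the autocorrelation function of each term in (3) factorizes, and the system factor has modulus at most one. Equation (4) therefore gives $\|Y(t)\|_2\le Ct^{3/4}$, and

$$\epsilon(t)\le Cgt^{3/4}. \tag{9}$$

If the bath autocorrelation function is instead absolutely integrable, then $\|Y(t)\|_2\le C\min(t,t^{1/2})$ and $\epsilon(t)\le Cgt^{1/2}\log(2+t)$.

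We next apply this to the spectrum of a physical spin $\sigma^x_i$. A rough estimate shows what to expect. Let $\kappa_\alpha=\langle\alpha|\sum_iO_i|\alpha\rangle$ for an eigenstate $\alpha$ of $H_S$. The bath shifts the frequency of the transition $\beta\to\alpha$ by about $g(\kappa_\alpha-\kappa_\beta)S^x$, and $S^x$ follows the local energy density. In a time $t$ this density is averaged over a length $t^{1/2}$, so it fluctuates by $t^{-1/4}$. The phase is then lost when $gt^{3/4}\sim1$.

This mechanism is known from spin resonance in one-dimensional magnets, where a Gaussian approximation gives a decay $\exp(-\text{const}\cdot t^{3/2})$ [11]. Dephasing of a spin by a diffusing charge has also been studied recently in two dimensions [12]. The estimate is not a proof. It ignores transitions in the system and back-action on the bath over times much longer than $1/g$.

To make a precise statement, write $\sigma^x_i=\sum_\omega X_\omega$ with $[H_S,X_\omega]=\omega X_\omega$. Each nonzero $X_\omega$ is a line of the isolated chain. Fix one at frequency $\omega_0$, and let $\Delta$ be half the distance to the nearest other line. For exact eigenstates $m,n$ of the coupled Hamiltonian, put $\nu=E_m-E_n-\omega_0$. The broadened line is the probability distribution on pairs $(m,n)$ with $|\nu|<\Delta$ whose weights are proportional to $|\langle m|\sigma_i^x|n\rangle|^2$. Let $\bar\nu_n$ be a median of $\nu$ at fixed $n$ (zero if $n$ carries no weight), and define

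$$P(\Omega)=\mathrm{Prob}\left(|\nu-\bar\nu_n|>\Omega\right).$$

The line in each eigenstate is thus measured from its own center, as in Ref. [5]. Shifts between eigenstates do not count as broadening.

For any bath and small $g$, we show in the Appendix that

$$P(\Omega)\le C\Big[\max_{s\le2/\Omega}\epsilon(s)^2+g^2\Big]. \tag{10}$$

With an integrable autocorrelation function, the width is therefore at most $Cg^2\log^2(1/g)$, however strongly the bath interacts.

Our main result concerns a diffusive bath. *For almost every realization of the fields and for every line, there are positive constants $c_1,C_1,c_2,C_2$ such that*

$$c_1\,\frac{g^2}{\Omega^{3/2}}\le P(\Omega)\le C_1\,\frac{g^2}{\Omega^{3/2}}\qquad\text{whenever}\qquad C_2\max(g^{4/3},N_b^{-2})\le\Omega\le c_2. \tag{11}$$

The proof is in the Appendix. Let $\Gamma_\delta$ be the smallest $\Omega$ with $P(\Omega)\le\delta$, that is, the half-width containing all but a fraction $\delta$ of the line. Fix any $\delta<c_1C_2^{-3/2}$. For small $g$ and $N_b\ge g^{-2/3}$, Eq. (11) gives

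$$(c_1/\delta)^{2/3}\,g^{4/3}\le\Gamma_\delta\le(C_1/\delta)^{2/3}\,g^{4/3}. \tag{12}$$

A fixed fraction of the line thus lies at a distance of order $g^{4/3}$ from its center. For a Lorentzian of width $g^2\log(1/g^2)$, that fraction would vanish as $g\to0$.

Equation (12) applies for $g\ge N_b^{-3/2}$, far above the coupling at which the eigenstates thermalize. It needs a bath longer than the diffusion length at the dephasing time, so it does not conflict with the data of Ref. [5], only with their extrapolation to large baths. It also needs $\kappa_\alpha\ne\kappa_\beta$. This fails for the purely off-diagonal $l$-bit couplings written down in Refs. [4,5], but we prove that it holds almost surely for the physical coupling (3).

One further hypothesis fixes the whole line shape. Take $N_b\to\infty$, and suppose that the slow fluctuations of the isolated bath are Gaussian in the following sense. First, $t^{1/2}\langle S^x_i(t)S^x_j\rangle\to b$ for all coupled sites $i,j$. Second, divide $[0,t]$ into $r$ equal intervals. Let $I_k$ and $I_k'$ be the integrals over the $k$th interval of $t^{-3/4}\sum_iu_iS_i^x(s)$ and $t^{-3/4}\sum_iu_i'S_i^x(s)$. For fixed $r$ and real $u,u'$, we require that as $t\to\infty$,

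$$\big\langle e^{iI_1}\cdots e^{iI_r}e^{-iI'_r}\cdots e^{-iI'_1}\big\rangle\to\exp\Big[-\tfrac43b\Big(\sum_i(u_i-u_i')\Big)^2\Big]. \tag{13}$$

Fluctuating hydrodynamics predicts this with $b=g_b^2/(\langle e_j^2\rangle\sqrt{4\pi D})$, where $D$ is the energy diffusion constant. For a line made of a single transition $\beta\to\alpha$, define

$$\Gamma_*=\left[\tfrac43\,b\,(\kappa_\alpha-\kappa_\beta)^2\right]^{2/3}g^{4/3}. \tag{14}$$

We show in the Appendix that as $g\to0$, the eigenstate-averaged distribution of $\nu/\Gamma_*$ converges to the stable law with characteristic function $e^{-|k|^{3/2}}$. The shape found in Ref. [11] is then exact for this model. The distance between its 25% and 75% points, the measure of width used in Ref. [5], is about $1.94\,\Gamma_*$.

Lastly, we consider localized chains of arbitrary length, where the lines become dense. We give each site its own diffusive bath and take $V=\sum_iO_iB_i$. Here $B_i$ is $S^x$ at the center of bath $i$, and the $O_i$ are Hermitian system operators with $\|O_i\|\le1$. For a system operator with $\|A\|\le1$, let $A_g(t)$ and $A_0(t)$ be its coupled and isolated evolutions. We measure dephasing by

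$$\mathcal E(t)=\max_{0\le s\le t}\|A_g(s)-A_0(s)\|_2.$$

This also bounds the change in the Fourier transform of the spectral function of $A$. Localization enters through the logarithmic light cone characteristic of $l$-bits [13], which we assume in the form

$$\|[A_0(t),O_i]\|\le C(1+t)e^{-|i|/\xi}. \tag{15}$$

With constants that do not depend on $N$, we then have

$$c\,gt^{3/4}\le\mathcal E(t)\le C\,gt^{3/4}\sqrt{\log(2+t)}. \tag{16}$$

The upper bound holds for $t\le N_b^2$ and any $A$ obeying (15). The lower bound holds for $1\le t\le c\min(g^{-4/3},N_b^2)$ when $A=\tau^+$ flips an $l$-bit with $\kappa_0=\langle\tau^zO_0\rangle\ne0$. Its constants depend on the system only through $\kappa_0$.

The time $T_2$ at which $\mathcal E$ reaches a small fixed value therefore satisfies

$$c\,g^{4/3}\le1/T_2\le C\,g^{4/3}\log^{2/3}(1/g). \tag{17}$$

For baths with integrable autocorrelations, the same proof gives $1/T_2\le Cg^2\log^3(1/g)$. This establishes the estimate of Ref. [4] as an upper bound, to within two logarithms. At the end of the Appendix we give a noisy model in which every hypothesis behind (16) can be verified.

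In conclusion, the two-point function of a bath bounds the broadening it causes, to all orders in the coupling. Spectral signatures of localization therefore survive contact with an arbitrarily large interacting bath. When the bath is a diffusive chain, however, they are erased on the scale $g^{4/3}$ rather than $g^2\log(1/g^2)$. Equations (7) and (10) are unconditional. The exponent rests on (4) and (5), and the full line shape also rests on the Gaussian hypothesis. We have not treated finite temperature, the eigenstate crossover itself, or an infinite chain coupled everywhere to one shared bath.

## Appendix

Here we prove Eqs. (10), (11), (14) and (16). Throughout, $y=gt^{3/4}$.

*Every line couples to the bath energy.* We show that for almost every $h$ the spectrum of $H_S$ is simple, and $\kappa_\alpha\ne\kappa_\beta$ for all $\alpha,\beta$ in adjacent magnetization sectors. These are the only pairs that $\sigma^x_i$ connects.

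Choose $h$ so that the numbers $\sum_ih_is_i$, with $s_i=\pm1$, are distinct, and replace $h$ by $\lambda h$. For large $\lambda$ the spectrum is simple. The flip-flop part of $H_S$ is $4J\sum_iO_i$, so perturbation theory about the configuration $s$ gives

$$\kappa_s=\frac{2J}\lambda\sum_i\frac{s_i-s_{i+1}}{h_i-h_{i+1}}+O(\lambda^{-2}).$$

The functions $1/(h_i-h_{i+1})$ are linearly independent. The leading terms for $s$ and $s'$ therefore agree identically only if $s_i-s_i'$ is independent of $i$, which is impossible for adjacent sectors when $N\ge2$. So both claims hold for some choice of fields.

The discriminant of $H_S$ is a polynomial in $h$. Within a sector, $\kappa_\alpha=-\partial_zp/\partial_Ep$ at $(E,z)=(E_\alpha,0)$, where $p=\det(E-H_S-z\sum_iO_i)$. The product of $\kappa_\alpha-\kappa_\beta$ over two adjacent sectors is symmetric in the eigenvalues of each, and hence is rational in $h$. Neither the discriminant nor this product vanishes identically, so their zeros have measure zero.

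*The integrated bath field.* Let $B=\sum_iu_iS_i^x$ be a real combination on the coupled sites with $\kappa=\sum_iu_i\ne0$. Let $Y_B(t)=\int_0^tB(s)\,ds$ in the isolated bath. Equation (4) gives $\|Y_B(t)\|_2\le Ct^{3/4}$. We claim that

$$\|Y_B(t)\|_1\ge ct^{3/4}\qquad(1\le t\le cN_b^2). \tag{A1}$$

Take $\ell\ge N$. Let $f_j=1$ for $|j|\le\ell$, falling linearly to zero at $|j|=2\ell$, and put $q=\ell^{-1/2}Q_f$. Since $\langle e_jS_i^x\rangle=g_b\delta_{ij}$, we have $\langle qB\rangle=g_b\kappa\ell^{-1/2}$. Equation (5) gives $\|q(-s)-q\|_2\le\sqrt{2Ks}/\ell$.

The $e_j$ with even $j$ act on disjoint sites, so they are independent, bounded variables of mean zero. The same is true for odd $j$. Hence $\|q\|_4\le C$, uniformly in $\ell$.

The overlap $\mu(s)=\langle qY_B(s)\rangle$ obeys

$$|\mu(2s)-2\mu(s)|=\left|\langle[q(-s)-q]\,Y_B(s)\rangle\right|\le Cs^{5/4}/\ell.$$

Put $s=2^{-k}t$, multiply by $2^{k-1}$ and sum over $k\ge1$. Because $\mu(s)/s\to\langle qB\rangle$ as $s\to0$,

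$$|\mu(t)-g_b\kappa\,t\,\ell^{-1/2}|\le Ct^{5/4}/\ell.$$

Choose $\ell=\lceil\Lambda\sqrt t\rceil$ with $\Lambda\ge N$ a large constant. The profile fits inside the bath when $t\le cN_b^2$. The main term is of order $\Lambda^{-1/2}t^{3/4}$ and the error of order $\Lambda^{-1}t^{3/4}$, so $|\mu(t)|\ge ct^{3/4}$.

Now split $q$ into its spectral parts with $|q|\le L$ and $|q|>L$. The second part has 2-norm at most $\|q\|_4^2/L$. Thus

$$ct^{3/4}\le|\mu(t)|\le L\|Y_B(t)\|_1+Ct^{3/4}/L,$$

and a large constant $L$ gives (A1).

*Upper bound on the line.* Write $X=X_{\omega_0}$. It is a time average of $e^{-i\omega_0t}\theta_t\sigma^x_i$, so $\|X\|\le1$. Let $X'$ be $\sigma_i^x$ with all matrix elements outside the window $|\nu|<\Delta$ deleted.

For every line, $\|[H,X_\omega]-\omega X_\omega\|_2=g\|[V,X_\omega]\|_2\le Cg$. By Chebyshev's inequality, the part of $X$ outside the window has 2-norm at most $Cg/\Delta$. So does the part of any other $X_\omega$ inside it. Hence $\|X-X'\|_2\le Cg$.

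For a function $G$ of the pair $(m,n)$, define

$$\mathsf E[G]=\frac1{\mathrm{Tr}1}\sum_{m,n}G_{mn}|X_{mn}|^2,$$

and define $\mathsf E'$ in the same way using $X'$. For $0\le G\le1$,

$$\mathsf E[G]\le2\mathsf E'[G]+Cg^2,\qquad\mathsf E'[G]\le2\mathsf E[G]+Cg^2. \tag{A2}$$

The broadened line has expectation $\mathsf E'[\,\cdot\,]/\mathsf E'[1]$, and $c\le\mathsf E'[1]\le1$ for small $g$.

The operator $Z(s)=U(s)XU(s)^\dagger-X$ has matrix elements $(e^{i\nu s}-1)X_{mn}$. By (8), $\mathsf E[|e^{i\nu s}-1|^2]\le4\epsilon(s)^2$. The average of $|e^{i\nu s}-1|^2$ over $0\le s\le t$ is at least $c\,\psi(\nu t)$, where $\psi(u)=\min(1,u^2)$. This bounds $\mathsf E[\psi(\nu t)]$.

At fixed $n$, at least half of the weight of $X'$ has $|\nu|\ge|\bar\nu_n|$. Hence $\mathsf E'[\psi(\bar\nu_nt)]\le2\mathsf E'[\psi(\nu t)]$. Using (A2), we find

$$\mathsf E[\psi(\nu t)+\psi(\bar\nu_nt)]\le C\Big[\max_{s\le t}\epsilon(s)^2+g^2\Big], \tag{A3}$$

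and likewise for $\mathsf E'$. For $t=2/\Omega$, the event $|\nu-\bar\nu_n|>\Omega$ forces $\psi(\nu t)+\psi(\bar\nu_nt)\ge1$. This proves (10).

For a diffusive bath and $1\le t\le N_b^2$, the right side of (A3) is at most $Cy^2$ by (9). This proves the upper bound in (11).

*Lower bound on the line.* Choose $\alpha,\beta$ with $x=\langle\alpha|X|\beta\rangle\ne0$, and let $\Pi_\alpha,\Pi_\beta$ be their projectors. Define $B$ by $u_i=\langle\alpha|O_i|\alpha\rangle-\langle\beta|O_i|\beta\rangle$, so that $\kappa=\kappa_\alpha-\kappa_\beta\ne0$.

To cancel static frequency shifts, we compare two times $t$ and $Mt$. For a large constant $M$, Eq. (A1) gives

$$\|MY_B(t)-Y_B(Mt)\|_1\ge(cM-CM^{3/4})\,t^{3/4}\ge t^{3/4}.$$

Let $F$ be the sign of this Hermitian bath operator, and let $T=|\beta\rangle\langle\alpha|\otimes F$. Because the spectrum of $H_S$ is simple, $XT=x\Pi_\alpha F$ and $TX=x\Pi_\beta F$. Consequently

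$$\langle T[Y(s),X]\rangle=2^{-N}x\,\langle FY_B(s)\rangle.$$

Set $\Phi=MZ(t)-Z(Mt)$. The second bound in (8) then gives

$$|\langle T\Phi\rangle|\ge cy-Cy^2. \tag{A4}$$

The matrix elements of $\Phi$ are $\phi(\nu t)X_{mn}$, where

$$\phi(u)=M(e^{iu}-1)-(e^{iMu}-1).$$

The linear term of $\phi$ vanishes, so $|\phi|\le C\psi$ and $|\phi'|^2\le C\psi$. Write $\Phi=X\hat\phi+\Phi_1$, with $\hat\phi=\sum_n\phi(\bar\nu_nt)|n\rangle\langle n|$.

We have $|\langle n|\Pi_\beta F|n\rangle|\le\langle n|\Pi_\beta|n\rangle$ and $|x|^2\Pi_\beta\le X^\dagger X$. Together with (A3), these give

$$|\langle TX\hat\phi\rangle|\le|x|^{-1}\,\mathsf E[|\phi(\bar\nu_nt)|]\le Cy^2.$$

Also $|\langle T\Phi_1\rangle|\le\|\Phi_1\|_2$. For $y$ below a small constant, (A4) therefore implies

$$\mathsf E\big[|\phi(\nu t)-\phi(\bar\nu_nt)|^2\big]=\|\Phi_1\|_2^2\ge cy^2. \tag{A5}$$

For any $\eta>0$, the bounds on $\phi$ and $\phi'$ give

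$$|\phi(u)-\phi(v)|^2\le C\eta^2[\psi(u)+\psi(v)]+C\,\mathbf 1(|u-v|>\eta).$$

By (A3), the first term contributes at most $C\eta^2y^2$ to (A5). Fixing $\eta$ small, we obtain

$$\mathsf E\big[\mathbf 1(|\nu-\bar\nu_n|>\eta/t)\big]\ge cy^2.$$

Equation (A2) converts this to $P(\eta/t)\ge cg^2t^{3/2}-Cg^2$, and the last term is absorbed once $t$ exceeds a constant. We have required $C\le t\le c\min(g^{-4/3},N_b^2)$. Setting $\Omega=\eta/t$ completes the proof of (11).

*Line shape.* Let $Y_d$ be the part of $Y$ that is diagonal in the eigenbasis of $H_S$. Each off-diagonal entry of $Y(s)$ is an integral of bath operators against $e^{i\omega s'}$ with $\omega\ne0$. In its squared 2-norm, the leading power-law tail contributes $O(s)$ because of the oscillation, and the rest contributes $o(s^{3/2})$. So $\|Y(s)-Y_d(s)\|_2=o(s^{3/4})$.

Fix $v>0$ and $r$, and put $t=vg^{-4/3}$ and $s=t/r$. By (7) and (9), as $g\to0$,

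$$\|U(s)-e^{igY_d(s)}\|_1\le\tfrac12\epsilon(s)^2+g\|Y-Y_d\|_2+\tfrac12g^2\|Y_d\|_2^2\le C(v/r)^{3/2}+o(1).$$

Now $U(t)$ is the ordered product of $r$ time translates of $U(s)$. Replacing each by the corresponding translate of $e^{igY_d(s)}$ costs at most $Cv^{3/2}r^{-1/2}+o(1)$ in 1-norm.

The characteristic function of $\nu$ under the normalized weights $\mathsf E$ is $\langle X^\dagger UXU^\dagger\rangle/\|X\|_2^2$. After the replacement it equals the left side of (13), with $u_i=v^{3/4}\langle\alpha|O_i|\alpha\rangle$ and $u_i'=v^{3/4}\langle\beta|O_i|\beta\rangle$. Sending $g\to0$ and then $r\to\infty$ gives $e^{-(\Gamma_*t)^{3/2}}$. The weights $\mathsf E$ and $\mathsf E'$ differ by $O(g)$ in total variation, so Lévy's continuity theorem gives the stated limit.

*Long chains, upper bound.* Let $d=\lceil2\xi\log(2+t)\rceil$. Take as reference Hamiltonian $H$ with the couplings at $|i|\le d$ removed. By Duhamel's formula and (15), the reference evolution of $A$ differs from $A_0$, at all times up to $t$, by at most

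$$Cgt(1+t)e^{-d/\xi}\le Cg\min(t,1).$$

Under the reference evolution, the baths with $|i|\le d$ are isolated and independent. Since each $B_i$ is traceless, the removed couplings have no cross-correlations. Equation (4) then gives $\|Y(s)\|_2^2\le C(2d+1)s^{3/2}$. Restoring these couplings by means of (8) proves the upper bound in (16).

For integrable autocorrelations the same steps give $\mathcal E(t)\le Cgt^{1/2}\log^{3/2}(2+t)$.

*Long chains, lower bound.* Now remove only $gO_0B_0$, and denote the resulting reference evolution by a tilde. Bath $0$ is then isolated, so $\epsilon(s)\le Cy$ for $s\le t$, independently of $N$. By (8), $\|\tilde A(s)-A_0(s)\|_2\le\mathcal E(t)+Cy$.

For $A=\tau^+$ we have $[A,A^\dagger]=\tau^z$, which $H_S$ conserves. Hence

$$\|\tilde\tau^z(s)-\tau^z\|_2\le4[\mathcal E(t)+Cy]\qquad(0\le s\le t). \tag{A6}$$

Take $B=B_0$ and $F=\mathrm{sgn}\,Y_B(t)-\langle\mathrm{sgn}\,Y_B(t)\rangle$. Then $\|F\|\le2$ and $\langle F\rangle=0$. By (A1), $\langle FY_B(t)\rangle=\|Y_B(t)\|_1\ge ct^{3/4}$.

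Neither $\tilde A(t)$ nor $A_0(t)$ acts on bath $0$, so $\langle F\tilde A^\dagger A_0\rangle=\langle F\tilde A^\dagger\tilde A\rangle=0$. Using (8) and cyclicity of the trace,

$$2\mathcal E(t)\ge|\langle F\tilde A^\dagger(A_g-\tilde A)\rangle|\ge g\,|\langle FY(t)\,\tilde\tau^z(t)\rangle|-Cy^2.$$

The remaining trace factorizes:

$$\langle FY(t)\,\tilde\tau^z(t)\rangle=\int_0^t\langle FB_0(s)\rangle\,\langle O_0\,\tilde\tau^z(t-s)\rangle\,ds.$$

By (A6), the last factor is $\kappa_0+\zeta(s)$ with $|\zeta|\le4[\mathcal E(t)+Cy]$. The term $\kappa_0$ contributes at least $c|\kappa_0|t^{3/4}$ in modulus. For the other term, (4) gives $\|\int_0^tB_0(s)\zeta(s)\,ds\|_2\le Ct^{3/4}\max|\zeta|$. Altogether,

$$2\mathcal E(t)\ge cy-Cy\,\mathcal E(t)-Cy^2.$$

For small $y$ this is the lower bound in (16).

*An example with no hypotheses.* The proofs of (7), (A1) and (16) use the reference evolution only as a trace-preserving group of automorphisms. They therefore apply to baths driven by independent stationary noises, provided $\langle\cdot\rangle$ includes the noise average and $\theta_t$ includes the time shift of the noise.

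Let neighboring spins in each bath be exchanged at unit-rate Poisson times, and let $S^z_j$ play the role of both $e_j$ and $S_j^x$. Then $\langle S_j^z(t)S_k^z\rangle$ is the random-walk kernel, which satisfies (4) and (5). Take the nearest-neighbor $l$-bit Hamiltonian of Ref. [5], with any finite-range $O_i$ such that $\kappa_0\ne0$. The support of $\tau^+$ then stays bounded under the isolated evolution, so $d$ can be held fixed. Equation (17) holds without the logarithm, for every $N$.
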